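\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\curve}{\mathcal C}
\newcommand{\vE}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Nodal intersections on the 3-dimensional torus]
{Nodal intersections on the 3-dimensional torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick, Wigman and Yesha bounded the variance of the number of zeros of a
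random eigenfunction of the three-dimensional torus along a curved arc that
is planar or has nowhere vanishing torsion. We give a short proof of their
theorem. The number of zeros is written as the integral of an even,
square-integrable function of three Gaussian variables, so that no two-point
Kac--Rice formula is needed. An appendix raises the exponent for planar
curves from $1/4$ to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toral nodal intersections}

Fix a smooth curve $\curve$ on $\T^3=\R^3/\Z^3$, given by a unit speed
parameterization $\gamma:[0,L]\to\R^3$. For a real solution of
$-\Delta F=4\pi^2E\cdot F$ on $\T^3$, the number of nodal intersections is
\[
\Zc=\Zc(F):=\#\{t\in[0,L]:F(\gamma(t))=0\}.
\]
On the two-dimensional torus, Bourgain and Rudnick \cite{BR} bounded this
number from both sides for all eigenfunctions of large eigenvalue, when the
curve is analytic with nonzero curvature. In dimension three a fixed curve may
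miss the nodal set, or lie inside it, for arbitrarily large $E$
\cite[\S 1.1]{RWY}. One therefore chooses $F$ at random.

\subsection{Arithmetic random waves}

Write $R=\sqrt E$, $e(x)=e^{2\pi ix}$, and
\[
\vE=\{\mu\in\Z^3:|\mu|=R\},\qquad N=\#\vE.
\]
The arithmetic random wave is
\[
F(x)=\frac1{\sqrt N}\sum_{\mu\in\vE}a_\mu\, e(\langle\mu,x\rangle),
\]
where $a_{-\mu}=\overline{a_\mu}$, and each pair $\pm\mu$ carries an
independent standard complex Gaussian. Thus $\E[F(x)F(y)]=r(x-y)$, with
\[
r(x)=\frac1N\sum_{\mu\in\vE}e(\langle\mu,x\rangle).
\]
Throughout, $\eta>0$ is arbitrary. Implied constants may depend on the curve
and on the exponents $\eta,\delta$, but never on $E$.

\subsection{Statement of the main results}

We prove the two main theorems of Rudnick, Wigman and Yesha \cite{RWY}.

\begin{theorem}\label{thm:prob}
Suppose that the curvature of $\curve$ never vanishes, and that either
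\begin{enumerate}
\item the torsion of $\curve$ never vanishes, or
\item $\curve$ lies in a plane.
\end{enumerate}
Then $\Zc/\sqrt E$ converges in probability to $2L/\sqrt3$ as $E\to\infty$
with $E\not\equiv0,4,7\bmod8$.
\end{theorem}

This follows by Chebyshev's inequality from a quantitative statement.

\begin{theorem}\label{thm:var}
For $\curve$ as in Theorem~\ref{thm:prob} and $E\not\equiv0,4,7\bmod8$,
\[
\E[\Zc]=\frac2{\sqrt3}L\sqrt E,\qquad
\Var\left(\frac{\Zc}{\sqrt E}\right)\ll E^{-\delta},
\]
with any $\delta<1/3$ in case \textup{(i)} and any $\delta<1/4$ in case
\textup{(ii)}.
\end{theorem}

\begin{remark}
The extension to non-planar analytic curves given in \cite{RWY} also follows,
see \S\ref{sec:conclusion}. Appendix~\ref{sec:appendix}, which is not used in
the proof of the theorems, shows that any $\delta<1/2$ is allowed in case (ii).
\end{remark}

\subsection{Outline of the paper and the key ideas}

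In \S\ref{sec:KR} we bound the variance by the second moment of $r$ along
$\curve$. This is the main simplification. The corresponding step in
\cite{RWY} is an approximate Kac--Rice formula, which originates in \cite{RW}
and is also the basis of Maffucci's work on segments \cite{M}. It requires the
explicit two-point correlation function of the zeros, separate estimates for
it near the diagonal and where $r$ is small, and a partition of $[0,L]^2$ into
singular and nonsingular squares. We use none of these.

In \S\S\ref{sec:osc}--\ref{sec:moment} we estimate the second moment. The
classical inputs are those of \cite{RWY}: van der Corput's lemma, the divisor
bound and Siegel's theorem. The argument is shorter because the derivatives of
$r$ need no separate treatment, and because one oscillatory integral bound and
one lattice point bound serve both types of curve.

\subsection{A closed Kac--Rice formula}

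If $f$ has simple zeros, then $\arctan(f'/f)$ jumps by $\pi$ at each of them.
Up to a bounded error, one can therefore count the zeros by integrating the
derivative of this angle. Angst and Poly \cite[\S2]{AP} developed such
``closed'' Kac--Rice formulas. For Gaussian $f$, however, this integrand in
general has infinite variance, owing to a logarithmic divergence at $f=f'=0$.

Our observation is that the angle
\[
\arctan\bigl(f'|f'|/f\bigr)
\]
has the same jumps, while its derivative has finite variance. The covariance
inequality of Gebelein \cite{G} and Arcones \cite[Lemma 1]{A} then applies
directly to the integrand. It holds at every pair of points, including those
where the joint law of the values of $f$ degenerates.

Hermite expansions, which underlie that inequality, have often been applied to
zero counts and nodal volumes; see \cite{RoW,ABF,ST}, and in particular
\cite[\S5]{ABF} for a use of Arcones' method. Here no Hermite coefficient has
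to be computed.

\section{A closed Kac--Rice formula}\label{sec:KR}

\subsection{Counting zeros by an angle}

In this section $\curve$ is any smooth curve, and $N>0$. Put
\[
I(\xi)=\int_0^Le(\langle\xi,\gamma(t)\rangle)\,dt.
\]
The second moment of $r$ along $\curve$ is
\begin{equation}\label{eq:R}
\Rc(E):=\iint_{[0,L]^2}r(\gamma(s)-\gamma(t))^2\,ds\,dt
=\frac1{N^2}\sum_{\mu,\nu\in\vE}|I(\mu-\nu)|^2.
\end{equation}

\begin{proposition}\label{prop:KR}
We have $\E[\Zc]=\frac2{\sqrt3}L\sqrt E$ and
\[
\Var\left(\frac{\Zc}{\sqrt E}\right)\ll\Rc(E)+\frac1E.
\]
\end{proposition}

We start with a deterministic identity. Given $f\in C^2[0,L]$ and $\omega>0$,
set
\begin{equation}\label{eq:XYW}
X=f,\qquad Y=f'/\omega,\qquad W=f+f''/\omega^2,
\end{equation}
and define
\[
\theta=\arctan\frac{Y|Y|}{X},\qquad
\Phi(x,y,w)=\frac{|y|\,\bigl(y^2+2x(x-w)\bigr)}{x^2+y^4}.
\]
Note that $\Phi$ is affine in $w$, and is even:
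$\Phi(-x,-y,-w)=\Phi(x,y,w)$.

\begin{lemma}\label{lem:count}
If all zeros of $f$ are simple and $f(0)f(L)\ne0$, then
\[
\pi\cdot\#\{t:f(t)=0\}=\omega\int_0^L\Phi(X,Y,W)\,dt+\theta(L)-\theta(0).
\]
\end{lemma}

\begin{proof}
We have $X'=\omega Y$ and $Y'=\omega(W-X)$. Hence, away from the finitely many
zeros of $f$,
\[
\theta'=\frac{2|Y|Y'X-Y|Y|X'}{X^2+Y^4}=-\omega\,\Phi(X,Y,W),
\]
and the right side is continuous on all of $[0,L]$. Near a zero $t_0$ we have
$Y|Y|/X\sim|Y(t_0)|/(\omega(t-t_0))$, so $\theta$ jumps there from $-\pi/2$ to
$\pi/2$. Now $\theta(L)-\theta(0)$ is the integral of $\theta'$ plus the sum
of the jumps.
\end{proof}

\subsection{Expectation}

\begin{lemma}\label{lem:L2}
Let $X,Y,W$ be independent centered Gaussians of variances $1,1,\sigma^2$,
where $\sigma\ge0$. Then
\[
\E[\Phi(X,Y,W)^2]\ll1+\sigma^2,\qquad \E[\Phi(X,Y,W)]=1.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
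\[
\Phi(x,y,w)^2\le\bigl(1+4(x-w)^2\bigr)\,\frac{y^2}{x^2+y^4}.
\]
Averaging over $W$ turns the first factor into $1+4x^2+4\sigma^2$, whose
product with the density of $X$ is $O(1+\sigma^2)$. The first claim follows,
because
\[
\int_\R\frac{y^2}{x^2+y^4}\,dx=\pi\qquad\text{for every }y\ne0.
\]

As $\Phi$ is affine in $w$, we have $\E[\Phi(X,Y,W)]=\E[\Phi(X,Y,0)]$. Apply
Lemma~\ref{lem:count} to $f(t)=a\cos t$ on $[0,2\pi]$, with $\omega=1$ and
$a>0$. It shows that $\Phi(x,y,0)$ has mean $1$ on the circle $x^2+y^2=a^2$.
The law of $(X,Y)$ is rotation invariant, which gives the second claim.
\end{proof}

From now on $f(t)=F(\gamma(t))$ and $\omega=2\pi\sqrt{E/3}$. We write
$X_t,Y_t,W_t$ for the values of \eqref{eq:XYW} at $t$, and
$\Phi_t=\Phi(X_t,Y_t,W_t)$. Since $\vE$ is invariant under permutations and
sign changes of the coordinates,
\[
\E[f(t)^2]=1,\qquad
\E[f'(t)^2]=\frac{4\pi^2}N\sum_{\mu\in\vE}\langle\mu,\gamma'(t)\rangle^2
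=\omega^2.
\]
Differentiating gives $\E[ff']=\E[f'f'']=0$ and $\E[ff'']=-\omega^2$. So for
each $t$ the Gaussians $X_t,Y_t,W_t$ are independent, and $X_t,Y_t$ are
standard.

Bulinskaya's lemma \cite[Proposition 1.20]{AW} says that a process with $C^1$
paths and uniformly bounded one-point densities almost surely has only simple
zeros. Hence Lemma~\ref{lem:count} gives, almost surely,
\begin{equation}\label{eq:closed}
\pi\Zc=\omega\int_0^L\Phi_t\,dt+\theta(L)-\theta(0).
\end{equation}
The bounded variables $\theta(0)$ and $\theta(L)$ have the same law. By
Lemma~\ref{lem:L2} and Fubini's theorem,
\begin{equation}\label{eq:mean}
\E[\Zc]=\frac{\omega L}\pi=\frac2{\sqrt3}L\sqrt E.
\end{equation}

\subsection{Variance}

We need the following case of the Gebelein--Arcones inequality, and include
its standard proof.

\begin{lemma}\label{lem:cov}
Let $U,U'$ be jointly Gaussian vectors, each standard in $\R^3$. Let $G,H$ be
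even functions, square-integrable for the standard Gaussian measure. Then
\[
|\Cov(G(U),H(U'))|\le\|G\|_2\|H\|_2\sum_{i,j}\bigl(\E[U_iU'_j]\bigr)^2.
\]
\end{lemma}

\begin{proof}
Separate orthogonal changes of the variables $U$ and $U'$ preserve the
hypotheses and the sum on the right. By the singular value decomposition we
may thus assume that $\E[U_iU'_j]=\rho_i\delta_{ij}$ with $0\le\rho_i\le1$.
The orthonormal Hermite polynomials $h_\alpha$, $\alpha\in\Z_{\ge0}^3$, then
satisfy $\E[h_\alpha(U)h_\beta(U')]=\delta_{\alpha\beta}\rho^\alpha$. Expand
$G=\sum G_\alpha h_\alpha$ and $H=\sum H_\alpha h_\alpha$. Even functions have
no terms of degree one, so
\[
|\Cov(G(U),H(U'))|=\Bigl|\sum_{|\alpha|\ge2}G_\alpha H_\alpha\rho^\alpha\Bigr|
\le\|G\|_2\|H\|_2\max_i\rho_i^2.\qedhere
\]
\end{proof}

Let $D(s,t)$ be the sum of the squares of the nine covariances between
$X_s,Y_s,W_s$ and $X_t,Y_t,W_t$.

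\begin{lemma}\label{lem:D}
We have $D(s,t)\ll1$ and $\iint_{[0,L]^2}D(s,t)\,ds\,dt\ll\Rc(E)$.
\end{lemma}

\begin{proof}
By the chain rule, $X_t,Y_t,W_t$ are linear combinations of the variables
$\omega^{-|\alpha|}(\partial^\alpha F)(\gamma(t))$, $|\alpha|\le2$, with
bounded deterministic coefficients. Therefore
\[
D(s,t)\ll\sum_{|\alpha|\le4}|r_\alpha(\gamma(s)-\gamma(t))|^2,
\qquad r_\alpha:=\omega^{-|\alpha|}\partial^\alpha r.
\]
Here $r_\alpha(x)=\frac1N\sum_\mu c_\mu e(\langle\mu,x\rangle)$ with
$c_\mu=(2\pi i\mu/\omega)^\alpha=O(1)$. So $r_\alpha$ is bounded, and
\[
\iint_{[0,L]^2}|r_\alpha(\gamma(s)-\gamma(t))|^2\,ds\,dt
=\frac1{N^2}\sum_{\mu,\nu\in\vE}c_\mu\overline{c_\nu}\,|I(\mu-\nu)|^2
\ll\Rc(E).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:KR}}

The expectation was found in \eqref{eq:mean}. For the variance, fix $s,t$. We
claim that
\begin{equation}\label{eq:covPhi}
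|\Cov(\Phi_s,\Phi_t)|\ll D(s,t).
\end{equation}
The variance of $W_t$ might be small, so we add noise before normalizing it.
Let $\zeta,\zeta'$ be standard Gaussians, independent of each other and of
$F$. Put $b_t=(1+\E[W_t^2])^{1/2}$, so that $1\le b_t\ll1$ by
Lemma~\ref{lem:D}. The vectors
\[
U=\Bigl(X_s,Y_s,\frac{W_s+\zeta}{b_s}\Bigr),\qquad
U'=\Bigl(X_t,Y_t,\frac{W_t+\zeta'}{b_t}\Bigr)
\]
are standard, and $\sum_{i,j}(\E[U_iU'_j])^2\le D(s,t)$. The functions
\[
G(x,y,w)=\Phi(x,y,b_sw),\qquad H(x,y,w)=\Phi(x,y,b_tw)
\]
are even, and have norms $O(1)$ by Lemma~\ref{lem:L2}. Given $F$, the
variables $G(U)$ and $H(U')$ are independent, with means $\Phi_s$ and $\Phi_t$
because $\Phi$ is affine in $w$. Hence
$\Cov(\Phi_s,\Phi_t)=\Cov(G(U),H(U'))$, and Lemma~\ref{lem:cov} proves
\eqref{eq:covPhi}.

Since $|\theta(L)-\theta(0)|\le\pi$, we conclude from \eqref{eq:closed},
\eqref{eq:covPhi} and Lemma~\ref{lem:D} that
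\[
\Var(\Zc)\ll1+\omega^2\iint_{[0,L]^2}\Cov(\Phi_s,\Phi_t)\,ds\,dt
\ll1+E\cdot\Rc(E).
\]
The use of Fubini's theorem is justified by $\E[\Phi_t^2]\ll1$. \qed

\section{Oscillatory integrals and curvature}\label{sec:osc}

The geometry enters only through the following condition on a subspace
$V\subseteq\R^3$ and an integer $k\ge2$:
\begin{equation}\label{eq:span}
\gamma'(t),\dots,\gamma^{(k)}(t)\ \text{ span }V\text{ for every }t\in[0,L].
\end{equation}
In case (i) it holds with $V=\R^3$ and $k=3$, since
$\det(\gamma',\gamma'',\gamma''')=\kappa^2\tau$, where $\kappa$ is the
curvature and $\tau$ the torsion. In case (ii) it holds with $V$ the plane
parallel to $\curve$ and $k=2$, since $\gamma'$ and $\gamma''$ are nonzero and
orthogonal. Let $P$ be the orthogonal projection onto $V$.

Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{St} states that if
$\phi$ is smooth and real, $j\ge2$, and $|\phi^{(j)}|\ge c>0$ on an interval
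$J$, then
\begin{equation}\label{eq:vdC}
\int_Je(\lambda\phi(t))\,dt\ll_{j,c}\lambda^{-1/j}\qquad(\lambda>0).
\end{equation}
One integration by parts gives \eqref{eq:vdC} for $j=1$ as well, with a
constant that also depends on an upper bound for $\int_J|\phi''|$. The
following consequence is classical (compare \cite[\S3]{RWY}).

\begin{lemma}\label{lem:osc}
Under \eqref{eq:span}, we have $I(\xi)\ll(1+|P\xi|)^{-1/k}$ for all
$\xi\in\R^3$.
\end{lemma}

\begin{proof}
As $\gamma(t)-\gamma(0)\in V$, we have $|I(\xi)|=|I(P\xi)|\le L$. So assume
that $\xi=\lambda u$, with $u\in V$ a unit vector and $\lambda\ge1$. By
\eqref{eq:span} and compactness, there is $c>0$ such that
\[
\max_{1\le j\le k}|\langle u,\gamma^{(j)}(t)\rangle|\ge2c
\]
for all such $u$ and all $t$. Fix a finite partition of $[0,L]$ into intervals
on which each of $\gamma',\dots,\gamma^{(k)}$ varies by at most $c$. On each
interval, $\phi=\langle u,\gamma\rangle$ satisfies $|\phi^{(j)}|\ge c$
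throughout for some $1\le j\le k$, and $|\phi''|\le\max\kappa$. Apply
\eqref{eq:vdC} and sum.
\end{proof}

\section{Background on sums of three squares}\label{sec:squares}

We use two classical facts. An integer $m\ge0$ has $O((1+m)^\eta)$
representations as a sum of two squares \cite[\S18.7]{HW}. Also, by Gauss'
formula for $N$ and Siegel's theorem (see \cite[\S2.1]{BR}),
\begin{equation}\label{eq:Siegel}
N\gg R^{1-\eta}\qquad\text{for }E\not\equiv0,4,7\bmod8.
\end{equation}
The next lemma is a weighted form of the slicing argument of
\cite[\S2.5]{BR}.

\begin{lemma}\label{lem:slice}
Let $\psi\ge0$ be non-increasing on $[0,\infty)$, and let $x\in\R^3$ with
$|x|=R$. Then, uniformly in $\psi$ and $x$,
\[
\sum_{\nu\in\vE}\psi(|x-\nu|)\ll R^\eta\sum_{0\le n\le2R}\psi(n).
\]
\end{lemma}

\begin{proof}
We have $\psi(|x-\nu|)\le\psi(n)$ for $n=\lfloor|x_1-\nu_1|\rfloor\le2R$. Each
$n$ arises from at most two integers $\nu_1$, and for each of them the
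equation $\nu_2^2+\nu_3^2=E-\nu_1^2$ has $O(R^\eta)$ solutions.
\end{proof}

\section{The second moment of \texorpdfstring{$r$}{r}}\label{sec:moment}

Assume from now on that $E\not\equiv0,4,7\bmod8$.

\subsection{Non-planar curves}\label{sec:nonplanar}

In case (i), Lemmas \ref{lem:osc} and \ref{lem:slice} give, for each
$\mu\in\vE$,
\[
\sum_{\nu\in\vE}|I(\mu-\nu)|^2\ll R^\eta\sum_{0\le n\le2R}(1+n)^{-2/3}
\ll R^{1/3+\eta}.
\]
By \eqref{eq:R} and \eqref{eq:Siegel},
\begin{equation}\label{eq:nonplanar}
\Rc(E)\ll R^{1/3+\eta}/N\ll E^{-1/3+\eta}.
\end{equation}

\subsection{Planar curves}

In case (ii), let $p(x)$ be the distance from $x$ to the plane $V$. If
$|x|=|\nu|=R$, then
\begin{equation}\label{eq:heights}
|p(x)^2-p(\nu)^2|=\bigl||Px|^2-|P\nu|^2\bigr|\le2R\,|P(x-\nu)|.
\end{equation}
Suppose also that $x$ and $\nu$ lie on the same closed side of $V$. Since
$(p(x)-p(\nu))^2\le|p(x)^2-p(\nu)^2|$ and $|P(x-\nu)|\le2R$, we get
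\begin{equation}\label{eq:tube}
|x-\nu|^2=|P(x-\nu)|^2+(p(x)-p(\nu))^2\le4R\,|P(x-\nu)|.
\end{equation}
This expresses the known fact that a thin tube meets the sphere within two
small caps; compare \cite[\S5.2]{RWY} and \cite[\S6]{ZZ}.

Let $\mu^*$ be the reflection of $\mu\in\vE$ in $V$, so that $P\mu^*=P\mu$.
For each $\nu\in\vE$, \eqref{eq:tube} applies with $x=\mu$ or with $x=\mu^*$.
Putting $\psi(u)=(1+u^2/(4R))^{-1}$, we find from Lemma~\ref{lem:osc} that
\[
|I(\mu-\nu)|^2\ll\frac1{1+|P(\mu-\nu)|}\le\psi(|\mu-\nu|)+\psi(|\mu^*-\nu|).
\]
As $\sum_{n\ge0}\psi(n)\ll R^{1/2}$, Lemma~\ref{lem:slice} bounds the sum over
$\nu$ by $O(R^{1/2+\eta})$. By \eqref{eq:R} and \eqref{eq:Siegel},
\begin{equation}\label{eq:planar}
\Rc(E)\ll R^{1/2+\eta}/N\ll E^{-1/4+\eta}.
\end{equation}

\subsection{Concluding the proof of Theorem \ref{thm:var}}
\label{sec:conclusion}

Inserting \eqref{eq:nonplanar} or \eqref{eq:planar} into
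Proposition~\ref{prop:KR} proves Theorem~\ref{thm:var}, and with it
Theorem~\ref{thm:prob}. \qed

\begin{remark}
If $\curve$ is real-analytic and non-planar, then at each point the
derivatives of $\gamma$ span $\R^3$. By compactness, \eqref{eq:span} holds
with $V=\R^3$ and some $k\ge3$. Replacing $2/3$ by $2/k$ in
\S\ref{sec:nonplanar} gives the variance bound for every $\delta<1/k$.
\end{remark}

\appendix

\section{A better exponent for planar curves}\label{sec:appendix}

\begin{proposition}
In case \textup{(ii)}, Theorem~\ref{thm:var} holds for every $\delta<1/2$.
\end{proposition}

We need one further known fact: a plane contains $O(R^\eta)$ points of $\vE$,
uniformly in the plane (\cite[\S2.3]{BR}, \cite[Lemma 4]{HZ}). Slicing by
well-chosen rational planes, as below, is a method of \cite[\S2.5]{BR} and
\cite[\S3]{ZZ}. The gain over \eqref{eq:planar} comes from averaging over
$\mu$.

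\begin{proof}
We first show that a rectangular box of volume $v^3\ge1$, in any position,
contains $O(R^\eta v)$ points of $\vE$. Let its edges have lengths $l_i$ and
unit directions $u_i$. By Minkowski's theorem there is a nonzero $n\in\Z^3$
with $|\langle n,u_i\rangle|\le v/l_i$ for $i=1,2,3$. The function
$\langle n,\cdot\rangle$ varies by at most $3v$ on the box. So the lattice
points of the box lie on at most $3v+1$ planes, which gives the bound.

Let $h\le R+1$ and $\rho\le4R$ range over $1,2,4,\dots$. We count the pairs
$\mu,\nu\in\vE$ with
\[
h\le1+p(\mu)<2h,\qquad |P(\mu-\nu)|\le\rho.
\]
The point $\mu$ lies in a box of size $2R\times2R\times4h$. By
\eqref{eq:heights},
\[
h\,|p(\mu)-p(\nu)|\le R+|p(\mu)^2-p(\nu)^2|\le3R\rho.
\]
Thus, given $\mu$, the point $\nu$ lies in one of two boxes of size
$2\rho\times2\rho\times6R\rho/h$. The number of pairs is therefore
\[
\ll R^{2\eta}\,(R^2h)^{1/3}\,(\rho^3R/h)^{1/3}=R^{1+2\eta}\rho.
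\]
Assign to each pair its least admissible $\rho$. Then
$|I(\mu-\nu)|^2\ll1/\rho$ by Lemma~\ref{lem:osc}. Summing over the
$O(R^\eta)$ choices of $(h,\rho)$ and using \eqref{eq:Siegel}, we obtain
\[
\Rc(E)\ll R^{1+3\eta}/N^2\ll R^{-1+5\eta}.
\]
Proposition~\ref{prop:KR} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J. Angst and G. Poly, \emph{On the absolute continuity of random
nodal volumes}, Ann. Probab. 48 (2020); arXiv:1811.04795.

\bibitem{A} M. A. Arcones, \emph{Limit theorems for nonlinear functionals of a
stationary Gaussian sequence of vectors}, Ann. Probab. 22 (1994), 2242--2274.

\bibitem{ABF} E. Assaf, J. Buckley and N. Feldheim, \emph{An asymptotic
formula for the variance of the number of zeroes of a stationary Gaussian
process}, arXiv:2101.04052.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of
random processes and fields}, Wiley, 2009.

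\bibitem{BR} J. Bourgain and Z. Rudnick, \emph{Restriction of toral
eigenfunctions to hypersurfaces and nodal sets}, Geom. Funct. Anal. 22 (2012),
878--937; arXiv:1105.0018.

\bibitem{G} H. Gebelein, \emph{Das statistische Problem der Korrelation als
Variations- und Eigenwertproblem und sein Zusammenhang mit der
Ausgleichsrechnung}, Z. Angew. Math. Mech. 21 (1941), 364--379.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory
of numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HZ} X. Huang and C. Zhang, \emph{Restriction of toral eigenfunctions
to totally geodesic submanifolds}, Anal. PDE 14 (2021); arXiv:1902.09019.

\bibitem{M} R. W. Maffucci, \emph{Nodal intersections for random waves against
a segment on the 3-dimensional torus}, J. Funct. Anal. 272 (2017);
arXiv:1611.00571.

\bibitem{RoW} M. Rossi and I. Wigman, \emph{Asymptotic distribution of nodal
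intersections for arithmetic random waves}, Nonlinearity 31 (2018);
arXiv:1702.05179.

\bibitem{RW} Z. Rudnick and I. Wigman, \emph{Nodal intersections for random
eigenfunctions on the torus}, Amer. J. Math. 138 (2016); arXiv:1402.3621.

\bibitem{RWY} Z. Rudnick, I. Wigman and N. Yesha, \emph{Nodal intersections
for random waves on the 3-dimensional torus}, Ann. Inst. Fourier 66 (2016),
2455--2484; arXiv:1501.07410.

\bibitem{ST} M. Stecconi and A. P. Todino, \emph{Statistics on Yau's
conjecture: variance asymptotics}, arXiv:2607.09946.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{ZZ} C. Zhang and Z. Zhu, \emph{Restriction estimates for toral
eigenfunctions and lattice points in spherical regions}, arXiv:2606.08650.

\end{thebibliography}

\end{document}
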